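\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}_{g,n}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Sharp Comparison of Period Coordinates and Teichm\"uller Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal modulus of continuity of the map taking a quadratic differential to its Riemann surface, with respect to period coordinates and the Teichm\"uller metric. When $3g-3+n\ge3$, it is H\"older with exponent $2/(2g-1)$ if $n=0$ and $2/(4g-3+n)$ if $n>0$. This is twice the exponent obtained by Frankel. The estimate holds over all of moduli space, at the scale of the flat systole. We also find the optimal modulus near each differential, and prove a linear inequality in the opposite direction along stable leaves.
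\end{abstract}

\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Preliminaries}

Let $\T$ be the Teichm\"uller space of compact Riemann surfaces $X$ of genus $g$ with a set $P$ of $n$ marked points, where $3g-3+n>0$, and let $d_T$ be the Teichm\"uller metric. Write $Q(X)$ for the space of quadratic differentials on $X$ that are holomorphic apart from possible simple poles on $P$, and put $\|q\|=\int_X|q|$. The nonzero elements of these spaces form a bundle $\Pi:\Q\to\T$. Each $q\in\Q$ gives $X$ a flat metric of area $\|q\|$. Its set of \emph{singularities} $\Sigma$ is the union of $P$ and the zeros of $q$. The \emph{systole} $\ell(q)$ is the infimal $q$-length of a closed curve in $X\setminus P$ that is homotopic neither to a point nor into a puncture. It is a positive continuous function on $\Q$.

The periods of $\sqrt q$ are coordinates on each stratum of $\Q$. They give rise to a \emph{Euclidean metric} $d_E$ on $\Q$, well defined up to local bi-Lipschitz equivalence. On the principal stratum $\PP$, where all zeros are simple and all marked points are poles, $\Pi$ is holomorphic in these coordinates. The question is what happens when singularities collide.

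Athreya, Bufetov, Eskin and Mirzakhani compared the two metrics qualitatively \cite[\S3.5]{ABEM}. Frankel \cite[Theorem 1.2]{Fr} proved that unit area differentials over a compact set $K\subset\T$ satisfy
\begin{equation}\label{frankel}
d_T(X_1,X_2)\le C_K\,d_E(q_1,q_2)^{\alpha},\qquad
\alpha=\begin{cases}1/(2g-1)&n=0,\\ 1/(4g-3+n)&n>0.\end{cases}
\end{equation}
He also raised the question of a converse inequality along the strongly stable leaves of the Teichm\"uller flow. Later, Kahn and Wright \cite{KW} and Su and Zhang \cite{SZ} compared the derivative of $\Pi$ on $\PP$ with the Hodge and Avila--Gou\"ezel--Yoccoz norms. Their constants depend on the shortest saddle connection, and degenerate at a collision.

\subsection{Period Coordinates and the Main Theorem}

We normalize $d_E$ using the periods of Delaunay edges (Definition \ref{DefE}). The result is locally bi-Lipschitz to the metric of \cite{Fr}, as we check in Appendix \ref{App}.

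\begin{theorem}\label{Main}
There are $c,C>0$, depending only on $g$ and $n$, with the following property. If $(X_1,q_1),(X_2,q_2)\in\Q$ and $\epsilon=d_E(q_1,q_2)/\ell(q_1)\le c$, then
\[
d_T(X_1,X_2)\le C\cdot\begin{cases}
\epsilon& \text{if } 3g-3+n=1,\\
\epsilon\log(1/\epsilon)& \text{if } 3g-3+n=2,\\
\epsilon^{2/(2g-1)}& \text{if } 3g-3+n\ge3,\ n=0,\\
\epsilon^{2/(4g-3+n)}& \text{if } 3g-3+n\ge3,\ n>0.
\end{cases}
\]
For every $(g,n)$ this is optimal up to the constant, already for unit area differentials over a suitable compact subset of $\T$.
\end{theorem}

REMARK: For unit area differentials over a compact set, $\ell$ is bounded below and $d_T$ is bounded above. So when $3g-3+n\ge3$, inequality \eqref{frankel} holds with $2\alpha$ in place of $\alpha$, and with no larger exponent. In this range the dependence on the systole is also optimal for unit area differentials, by Proposition \ref{Joint}.

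The modulus of continuity near a given differential can be read off from its singularities. Assign to a singularity of order $m\ge-1$ the number $4/(m+2)$ if it is unmarked, and $2/(m+2)$ if it is marked. Let $\beta(q)$ be the least of these numbers, and put
\[
\Omega_\beta(\epsilon)=\begin{cases}\epsilon^\beta&\beta<1,\\ \epsilon\log(e+1/\epsilon)&\beta=1,\\ \epsilon&\beta>1.\end{cases}
\]

\begin{theorem}\label{Local}
Let $3g-3+n\ge2$, $q_0\in\Q$ and $\beta=\beta(q_0)$. There are $c,C>0$, depending on $q_0$, such that all $q_1,q_2$ in some neighborhood of $q_0$ satisfy
\[
d_T(X_1,X_2)\le C\,\Omega_\beta(d_E(q_1,q_2)).
\]
Every neighborhood of $q_0$ contains distinct $q_1,q_2$ with the same vertical measured foliation and $d_T(X_1,X_2)\ge c\,\Omega_\beta(d_E(q_1,q_2))$.
\end{theorem}

In particular, $\Pi$ is Lipschitz near $q_0$ exactly when $q_0\in\PP$. The converse inequality, on the other hand, is linear even at collisions. By the Hubbard--Masur theorem \cite{HM}, the map $(X,q)\mapsto(X,\text{vertical foliation of }q)$ is a homeomorphism $\Q\to\T\times\mathcal{MF}$. So a path in $\T$ has a unique lift with prescribed vertical foliation.

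\begin{theorem}\label{Converse}
Let $3g-3+n\ge2$, and suppose that $q_1$ and $q_2$ have the same vertical measured foliation. Let $(q_t)$ be the lift, with this foliation, of the Teichm\"uller geodesic from $X_1$ to $X_2$. Then
\[
d_E(q_1,q_2)\le C\,\max_t\frac{\|q_t\|}{\ell(q_t)}\;d_T(X_1,X_2),
\]
where $C$ depends only on $g$ and $n$. In particular, unit area differentials on the same strongly stable leaf and over a compact set $K\subset\T$ satisfy $d_E(q_1,q_2)\le C_K\,d_T(X_1,X_2)$.
\end{theorem}

Replacing $q$ by $-q$ gives the same statement for unstable leaves.

\section{Sketch of Proof}

As in \cite{Fr}, we build a quasiconformal map, and treat small disks around clusters of singularities separately. We do not try to make the map nearly conformal on these disks. If $d_E(q_1,q_2)=\epsilon$, our disks have radius about $\epsilon$, and we only bound the dilatation on them by a constant. At distance $\rho$ from the singularities the dilatation is $1+O(\epsilon/\rho)$, until $\rho$ reaches the systole. The map is obtained in Sections \ref{SecPert} and \ref{SecMap} by integrating a vector field, which is a smoothing of the velocity of the nearest singularity.

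Such a map suffices because of an inequality of Reich and Strebel \cite{RS}. It bounds the Teichm\"uller distance by the \emph{average} dilatation with respect to $|\phi|$, for some $\phi\in Q(X_1)$. In Section \ref{SecMass} we show that the $|\phi|$-mass within distance $r$ of the singularities is $O(r^\beta)$. This uses Morrey's method \cite{Mo} of deducing decay from an isoperimetric inequality. Integrating $\min(1,\epsilon/\rho)$ against $|\phi|$ then gives $\Omega_\beta(\epsilon)$.

The main examples in Section \ref{SecSharp} come from the surgery that breaks up a zero \cite{KZ,EMZ}, which is a Schiffer variation to leading order. In Section \ref{SecConv} we refine the Cauchy--Schwarz argument behind the lower bound of Kahn and Wright \cite{KW}. The Hodge norm of the relevant harmonic form is unbounded near a collision. We split off an explicit co-closed form which accounts for this and has bounded $L^1$ norm.

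\section{Teichm\"uller Spaces and Quadratic Differentials}

\begin{convention}
Unless we say otherwise, $c$ and $C$ are positive constants depending only on $g$ and $n$, which may change from line to line. Lengths, balls and pointwise norms refer to the flat metric. Maps between points of $\T$ preserve the marked points and are compatible with the markings.
\end{convention}

\subsection{Period Coordinates and the Euclidean Metric}

Let $\tilde X\to X$ be the double cover, possibly disconnected, on which $q=\omega^2$. Let $\iota$ be its involution and $\tilde\Sigma$ the preimage of $\Sigma$. The class $[\omega]\in H^1_{odd}(\tilde X,\tilde\Sigma;\cc)$ is a local coordinate on the stratum of $q$. We identify this vector space with the tangent space to the stratum, and write $q+v$ for the point with coordinate $[\omega]+v$. For a saddle connection $e$, the value $v(e)$ is computed on a lift, and is defined up to sign. Integrals of odd forms along paths in $X$ are understood in the same way.

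Put $\rho(x)=d(x,\Sigma)$. A \emph{shortest segment} is a path of length $\rho(x)$ joining a point $x$ to $\Sigma$. The points with more than one shortest segment form the \emph{Voronoi graph}. It has at most $C$ edges, all straight. Each edge $e^*$ is dual to a saddle connection $e$, which we call a \emph{Delaunay edge}. These are the chords of immersed closed Euclidean disks that meet $\Sigma$ only at the two ends of the chord. They cut $X$ into convex polygons, each inscribed in a circle of radius at most $\max\rho$. See \cite[\S4]{MS91}. A Delaunay edge remains one under small deformations in the stratum.

\begin{definition}\label{DefE}
Let $|v|_q$ be the maximum of $|v(e)|$ over the Delaunay edges of $q$. Consider continuous paths $(q_t)$ in $\Q$ which, between finitely many exceptional times, are $C^1$ paths in a stratum. The length of such a path is $\int|\dot q_t|_{q_t}\,dt$, and $d_E$ is the infimum of lengths.
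\end{definition}

Both $d_E$ and $\ell$ are multiplied by $\lambda$ when the differentials are multiplied by $\lambda^2$.

\subsection{Teichm\"uller's Metric}

Let $f:X\to X'$ be quasiconformal, with Beltrami coefficient $\mu$ and pointwise dilatation $K_f=(1+|\mu|)/(1-|\mu|)$. The Reich--Strebel inequalities (\cite{RS}, \cite[Chapter 4]{GL}) say that
\[
e^{2d_T(X,X')}\le\int_X\frac{\bigl|1+\mu\phi/|\phi|\bigr|^2}{1-|\mu|^2}|\phi|,\qquad
e^{-2d_T(X,X')}\le\int_X\frac{\bigl|1-\mu\phi/|\phi|\bigr|^2}{1-|\mu|^2}|\phi|.
\]
The first holds for some $\phi\in Q(X)$ of norm $1$, and the second for all such $\phi$. Consequently
\begin{align}
2d_T(X,X')&\le\sup_{\|\phi\|=1}\int_X(K_f-1)|\phi|,\label{RSup}\\
d_T(X,X')&\ge\Bigl|\int_X\mu\phi\Bigr|-C\|\mu\|_\infty^2\qquad(\|\phi\|=1,\ \|\mu\|_\infty\le1/2).\label{RSlow}
\end{align}

Now let $q\in\PP$. Odd relative and odd absolute cohomology then agree, and $\phi\mapsto\phi/\omega$ identifies $Q(X)$ with the odd holomorphic $1$-forms on $\tilde X$. If a bounded closed odd form $\eta$ represents $v$, the flat structure $\omega+t\eta$ has Beltrami coefficient $t\eta^{0,1}/(\omega+t\eta^{1,0})$. This gives the derivative formula of \cite{KW}:
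\begin{equation}\label{deriv}
\langle D\Pi(v),\phi\rangle=\int_X\phi\,\frac{\eta^{0,1}}{\omega}=\frac i4\int_{\tilde X}\frac\phi\omega\wedge v.
\end{equation}
For a Delaunay edge $e$ with lift $\tilde e$, Poincar\'e duality associates to the cycle $\tilde e-\iota\tilde e$ a real odd class $a_e$ such that
\begin{equation}\label{dual}
\int_{\tilde X}a_e\wedge v=2v(e)\ \text{ for all odd }v,\qquad |a_e|_q\le C.
\end{equation}
The bound holds because the cycles of two different Delaunay edges meet only at vertices, and so have bounded intersection number.

\section{Quadratic Differentials Near a Cluster of Singularities}\label{SecMass}

Regard $X$ as an orbifold with points of order $2$ at $P$, and let $Y$ be its universal cover. All cone angles of $Y$ are at least $2\pi$, so $Y$ is a complete CAT(0) surface. Elements of $Q(X)$ lift to holomorphic differentials on $Y$.

Write $\ell=\ell(q)$. By the definition of $\ell$, a deck transformation that moves some point $y$ by less than $\ell$ is either the identity or a half-turn about a lift of a marked point. In the second case its unique fixed point is the midpoint of $y$ and its image. Distinct half-turns do not commute, so their product is neither the identity nor a half-turn. It follows that lifts of marked points are at least $\ell/2$ apart. It also follows that nonsingular closed geodesics, and saddle connections with equal endpoints, have length at least $\ell$.

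Call an open ball $B(p,R)\subset X$ \emph{standard} if $R\le\ell/2$ and either $p\in P$ or $d(p,P)\ge R$. By the preceding remarks, the corresponding ball of $Y$ maps onto it isomorphically if $p\notin P$, and as a double cover branched only over $p$ if $p\in P$. In particular $\|q\|\ge c\ell^2$.

Let $k$ be the total order of $q$ in a standard ball, a pole counting $-1$. For $r<R$, the circle $\partial B(p,r)$ is a Jordan curve. It consists of circular arcs of radius at most $r$, centered at $p$ or at singularities inside it, with total angle at most $\pi(k+2)$. So its length is at most $\pi(k+2)r$. By the length--area inequality,
\begin{equation}\label{modulus}
\operatorname{mod}\bigl(B(p,r_2)\setminus\overline{B(p,r_1)}\bigr)\ge\frac{\log(r_2/r_1)}{\pi(k+2)}\qquad(r_1<r_2\le R).
\end{equation}

\begin{definition}
The \emph{exponent} of a standard ball $B(p,R)$ is $2/(k+2)$ if $p\in P$, and $4/(k+2)$ otherwise. A pair $(R,\beta)$ with $0<R\le\ell/2$ and $0<\beta\le2$ is \emph{admissible} for $q$ if every standard ball of radius at most $R$ centered at a singularity has exponent at least $\beta$.
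\end{definition}

\begin{lemma}\label{Mass}
If $(R,\beta)$ is admissible for $q$, then for all $\phi\in Q(X)$ and $r\le R$,
\[
\int_{\{\rho<r\}}|\phi|\le C\,(r/R)^\beta\int_{\{\rho<R\}}|\phi|.
\]
\end{lemma}

Proof: Take a standard ball of exponent $b$, and lift it to $Y$. The concentric circle of radius $r$ in $Y$ has length at most $4\pi r/b$. Let $A(r)$ be the $|\phi|$-area inside it, and $L(r)$ its $|\phi|^{1/2}$-length. Since $\phi$ is holomorphic on $Y$, the isoperimetric inequality $4\pi A\le L^2$ holds \cite{BR}. By Cauchy--Schwarz and the coarea formula,
\[
4\pi A(r)\le L(r)^2\le\frac{4\pi r}{b}A'(r)\quad\text{for a.e. }r.
\]
Thus $r^{-b}\int_{B(p,r)}|\phi|$ is nondecreasing, up to the radius of the standard ball.

We may assume that $r\le R/2$ and $\int_{\{\rho<R\}}|\phi|=1$. It is enough to bound $\int_{B(p,r)}|\phi|$ by $(2r/R)^\beta$ for each $p\in\Sigma$. Let $d=d(p,P)$. If $d=0$ or $d\ge R/2$, this is immediate from monotonicity. Otherwise let $p'$ be a nearest marked point. If $r\ge d$, use $B(p,r)\subset B(p',2r)$. If $r<d$, use monotonicity about $p$ up to radius $d$, and then the inclusion $B(p,d)\subset B(p',2d)$. This gives the bound $(r/d)^\beta(2d/R)^\beta$. $\Box$

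\section{Perturbing Quadratic Differentials}\label{SecPert}

\subsection{The Local Scale of a Flat Surface}

\begin{definition}
An \emph{obstacle} at $x\notin\Sigma$ is a path from $x$ to $\Sigma$, or a loop at $x$ that is homotopically nontrivial in $X\setminus\Sigma$. Let $\sigma(x)$ be the infimal length of an obstacle at $x$, and put $\sigma=0$ on $\Sigma$.
\end{definition}

\begin{lemma}\label{Scale}
The function $\sigma$ is $1$-Lipschitz, and $\min(\rho,\ell)\le\sigma\le\rho$. The ball $B(x,\sigma(x)/2)$ is an embedded Euclidean disk. If $\sigma(x)<\rho(x)$, then $\sigma(x)$ is the length of a nonsingular closed geodesic through $x$.
\end{lemma}

Proof: Let $E:D\to X\setminus\Sigma$ be the exponential map at $x$, where $D\subset\cc$ is the disk of radius $\rho(x)$ about $0$. A path in $D$ whose distinct endpoints have the same image projects to a nontrivial loop, because its development does not close up. So $E$ is injective on the disk of radius $\sigma(x)/2$.

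Suppose that $\sigma(x)<\rho(x)$. Lifting loops to $D$ shows that $\sigma(x)=|u|$ for a shortest $u\ne0$ with $E(u)=x$. By analytic continuation, one of the identities $E(u+z)=E(z)$ and $E(u-z)=E(z)$ holds wherever both sides are defined. The second is impossible, as $E$ is locally injective at $u/2$. So $x$ and all nearby points lie on closed geodesics of length $|u|$, and $|u|\ge\ell$.

In either case, $\sigma(y)\le\sigma(x)+d(x,y)$ for all $y$ near $x$. Since $\sigma$ is continuous, it is $1$-Lipschitz. $\Box$

By a \emph{minimal obstacle} at $x$ we mean a shortest segment if $\sigma(x)=\rho(x)$, and a closed geodesic of length $\sigma(x)$ otherwise.

\begin{lemma}\label{Cross}
Let $s=\sigma(x)/8$. The part of the Voronoi graph in $B(x,s)$ is contained in a union of at most $C$ straight subarcs of Voronoi edges lying in $B(x,2s)$.
\end{lemma}

Proof: Fix a Voronoi edge $e^*$, and let $J=e^*\cap B(x,2s)$. For $y\in J$, take the shortest segment leaving $y$ on a fixed side of $e^*$, and let $\psi(y)$ be its angle with $e^*$. The initial pieces of length $s$ of these segments are disjoint, and they lie in the Euclidean disk $B(x,3s)$. Since $\rho\ge6s$ on $J$, they sweep out area
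\[
\int_J\Bigl(s-\frac{s^2}{2\rho}\Bigr)\sin\psi\ge\frac s2\int_J\sin\psi.
\]
Hence $\int_J\sin\psi\le18\pi s$. Along $e^*$ the function $\rho$ is strictly convex, with derivative $\pm\cos\psi$. On $J$ its values lie in an interval of length $4s$. Hence $\int_J|\cos\psi|\le8s$.

So $J$ has length at most $Cs$. Each component of $J$ that meets $B(x,s)$ has length at least $s$, with at most two exceptions at the ends of $e^*$. As there are at most $C$ edges, the lemma follows. $\Box$

\subsection{A Representative for a Tangent Vector}

\begin{proposition}\label{Form}
Each tangent vector $v$ to the stratum of $q$ is represented by an odd form $\eta$ on $\tilde X$ which is locally the differential of a Lipschitz function. The form depends linearly on $v$, is real if $v$ is real, and has the following properties.
\begin{enumerate}
\item $|\eta|\le C|v|_q/\sigma$.
\item $\eta=0$ where $\rho$ is less than a quarter of the length of the shortest saddle connection.
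\item $|\int_\gamma\eta|\le C|v|_q$ for every shortest segment $\gamma$.
\end{enumerate}
\end{proposition}

Proof: Assume $|v|_q=1$. Represent $v$ by a smooth closed odd form $\eta_0$ vanishing near $\tilde\Sigma$. In a flat chart on $\tilde X$, let $u$ be a primitive of $\eta_0$. For $x$ off the Voronoi graph, let $\gamma_x$ be the shortest segment from $\tilde\Sigma$ to $x$, and put
\[
U(x)=u(x)-\int_{\gamma_x}\eta_0.
\]
This function is locally constant off the Voronoi graph. Its jump across $e^*$ is $\pm v(e)$, since the two shortest segments at a point of $e^*$ together form a path homotopic to $e$. So $U$ is determined by $v$ up to an additive constant. By Lemma \ref{Cross}, its oscillation on $B(x,\sigma(x)/8)$ is at most $C$.

Fix a smooth radial probability density $\kappa$ supported in the unit disk, and set
\[
\xi(x)=\int U\Bigl(x+\frac{\sigma(x)}{16}y\Bigr)\kappa(y)\,dy,\qquad\eta=d\xi.
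\]
Change variables so that the dependence on $x$ is in the kernel. Since $\sigma$ is $1$-Lipschitz, the oscillation bound gives $|d\xi|\le C/\sigma$. It also gives $|\xi-U|\le C$. If $s_0$ is the length of the shortest saddle connection, the Voronoi graph lies in $\{\rho\ge s_0/2\}$. This proves (2).

The difference $\xi-u$ is a globally defined odd Lipschitz function vanishing near $\tilde\Sigma$, so $\eta$ represents $v$. Finally, $\int_{\gamma_x}\eta=\xi(x)-U(x)$. This proves (3) for segments ending off the graph, and the remaining cases follow by continuity. $\Box$

\subsection{Small Deformations}

\begin{lemma}\label{Step}
For each $(X,q)$ there is $\tau>0$ with the following property. If $|v|_q\le\tau$ and $(X',q')=q+v$, there is a quasiconformal map $f:X\to X'$ such that
\[
\tfrac12\sigma\le\sigma'\circ f\le2\sigma,\qquad|\sigma'\circ f-\sigma|\le C|v|_q,\qquad\log K_f\le C|v|_q/\sigma.
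\]
Here $\sigma'$ is the scale function of $q'$, and $C$ does not depend on $q$.
\end{lemma}

Proof: Write $v=tv_0$ with $|v_0|_q=1$, and let $\eta$ be the form of Proposition \ref{Form} for $v_0$. It is bounded and vanishes near $\tilde\Sigma$. So for small $t$ the form $\omega_t=\omega+t\eta$ defines a flat structure on the same surface, and this structure is $q+tv_0$. Let $f$ be the identity map. It is $(1+O_q(t))$-bi-Lipschitz, which gives the first assertion. The third follows from $|\eta|\le C/\sigma$.

Let $\sigma_t$ be the scale function of $\omega_t$. We claim that for all small $t$, every minimal obstacle $\gamma$ for $\omega_t$ has $|\int_\gamma\eta|\le C$. If $\gamma$ is a closed geodesic, then $\sigma_t$ is at least half its length at each of its points, and the claim follows from Proposition \ref{Form}(1). Next consider shortest segments for $\omega_{t_j}$, where $t_j\to0$. By Arzel\`a--Ascoli, a subsequence converges uniformly to a shortest segment for $\omega$, possibly a point. The integrals of $\eta$ converge as well, even if $v_0$ varies in a convergent sequence. So Proposition \ref{Form}(3) proves the claim for segments, uniformly in $v_0$.

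Let $\gamma$ be a minimal obstacle at $x$ for $\omega_t$. Parametrize it so that $\omega_t(\dot\gamma)$ is a constant $\nu$ of modulus $1$. Its $\omega_{t'}$-length is
\[
\int|\nu+(t'-t)\eta(\dot\gamma)|\le\sigma_t(x)+|t'-t|\Bigl|\int_\gamma\eta\Bigr|+O_q(|t'-t|^2).
\]
It is also an obstacle for $\omega_{t'}$. Therefore $\sigma_{t'}\le\sigma_t+C|t'-t|$ whenever $t$ and $t'$ are small enough. Applying this to the pairs $(0,t)$ and $(t,0)$ gives the second assertion. $\Box$

At the exceptional times of a path, a qualitative statement is enough.

\begin{lemma}\label{Jump}
If $(X_j,q_j)\to(X,q)$ in $\Q$, there are diffeomorphisms $f_j:X\to X_j$ such that $K_{f_j}\to1$ and $\sigma_j\circ f_j\to\sigma$ uniformly.
\end{lemma}

Proof: Use a smooth local trivialization of the universal curve that preserves the marked points. Then $K_{f_j}\to1$, and $f_j^*q_j\to q$ uniformly on compact subsets of $X\setminus\Sigma$. Given $\delta>0$, choose sufficiently small coordinate disks about the points of $\Sigma$. For large $j$, each contains a singularity of $q_j$, and together they contain all of them. Each also has $q_j$-diameter less than $\delta$, since $|q_j|\le O(1/|z|)$ in a suitably centered coordinate. Hence $\rho_j\circ f_j\to\rho$ uniformly.

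This settles the points where $\rho$ is small. At any other point $x$, a closed minimal obstacle for either differential stays at distance at least about $\rho(x)/2$ from the singularities. For large $j$ it is then an obstacle for the other differential, with nearly the same length. $\Box$

\section{Building the Quasiconformal Map}\label{SecMap}

\subsection{The Map Away from the Singularities}

In this section $\rho$, $\sigma$ and $\ell$ refer to $q_1$.

\begin{proposition}\label{Outer}
There is a constant $C_1$ such that if $d_E(q_1,q_2)<\epsilon$, then some quasiconformal map $f:X_1\to X_2$ satisfies $\log K_f\le C_1\epsilon/\sigma$ a.e.\ on $\{\sigma\ge C_1\epsilon\}$.
\end{proposition}

Proof: Join $q_1$ to $q_2$ by a path $(q_t)$ of length less than $\epsilon$. Let $t_0$ be a nonexceptional time. The Delaunay edges of $q_{t_0}$ persist for $t$ near $t_0$. Hence $q_t=q_{t_0}+v$, where $|v|_{q_{t_0}}$ is at most the length of the path between $t_0$ and $t$. Lemma \ref{Step} therefore gives a map between the two surfaces, and its inverse satisfies the same estimates with a larger $C$.

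Remove short intervals around the exceptional times, and cross them with the maps of Lemma \ref{Jump} and their inverses. We can make the total change in the scale function over these intervals less than $\epsilon$, and the total logarithmic dilatation less than $\epsilon/\max\sigma$. By compactness, the rest of the path can be divided into finitely many steps to which Lemma \ref{Step} applies. Let $f$ be the composition of all these maps.

As a point $x$ is carried along, the value of the scale function changes by at most $C\epsilon$ in total. If $\sigma(x)\ge2C\epsilon$, it therefore stays at least $\sigma(x)/2$. A step of length $\epsilon_i$ then contributes at most $C\epsilon_i/\sigma(x)$ to $\log K_f(x)$, and $\sum\epsilon_i<\epsilon$. $\Box$

\subsection{Filling in the Clusters}

The following is a standard extension lemma.

\begin{lemma}\label{Fill}
Let $f:\overline D\to\overline{D'}$ be a homeomorphism of closed Jordan domains, quasiconformal in $D$. Let $E\subset D$ be a closed disk containing a point $p$. Suppose that $\operatorname{mod}(D\setminus E)\ge m>0$ and $K_f\le3$ on $D\setminus E$. Then some quasiconformal map $\overline D\to\overline{D'}$, with dilatation bounded in terms of $m$, agrees with $f$ on $\partial D$ and at $p$.
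\end{lemma}

Proof: Identify both domains with the unit disk, so that $p=f(p)=0$. Factor $f=f_2\circ f_1$, where $f_1$ is a self-map of the disk fixing $0$ whose Beltrami coefficient equals that of $f$ off $E$ and vanishes on $E$. Then $f_1$ is $3$-quasiconformal, and $f_2$ is conformal off $f_1(E)$.

By Gr\"otzsch's theorem, $f_1(E)\subset\{|z|\le a\}$ for some $a=a(m)<1$. By reflection, $f_2$ extends to a univalent map $\{a<|z|<1/a\}\to\cc\setminus\{0\}$ preserving the unit circle. Such maps form a compact family. So $|f_2'|$ is bounded above and below on the circle, in terms of $m$. Replace $f_2$ by $re^{i\vartheta}\mapsto rf_2(e^{i\vartheta})$. $\Box$

\begin{proposition}\label{Key}
If $(R,\beta)$ is admissible for $q_1$ and $d_E(q_1,q_2)\le cR$, then
\[
d_T(X_1,X_2)\le C_\beta\,\Omega_\beta\bigl(d_E(q_1,q_2)/R\bigr),
\]
where $C_\beta$ depends only on $g$, $n$ and $\beta$.
\end{proposition}

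Proof: Let $d_E(q_1,q_2)<\epsilon\le2cR$, and take $f$ from Proposition \ref{Outer}. There are at most $C$ distances between singularities of $q_1$. So there is $r\in[C_1\epsilon,C\epsilon]$ such that none of them lies in $[r,20r]$. For small $c$ we have $16r<\ell$.

Being at distance less than $r$ is now an equivalence relation on $\Sigma$. Each class contains at most one marked point. In each class choose a center $p$, taking the marked point if there is one. The balls $D=B(p,8r)$ are standard and have disjoint closures.

Put $E=\overline{B(p,2r)}$. On $D\setminus E$ we have $\sigma\ge r\ge C_1\epsilon$, so $K_f\le3$ there. By \eqref{modulus}, $\operatorname{mod}(D\setminus E)$ is bounded below. Modify $f$ on each $D$ using Lemma \ref{Fill}. By the Alexander trick, this does not change its isotopy class relative to $P$.

The new map has bounded dilatation on the balls $D$, where $\rho\le C\epsilon$. Outside them, Proposition \ref{Outer} applies. Since $\sigma\ge\min(\rho,R)$, we have almost everywhere
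\[
K_f-1\le C\min\Bigl(1,\frac{\epsilon}{\min(\rho,R)}\Bigr)=C\Bigl(\frac\epsilon R+\int_\epsilon^R\frac{\epsilon}{s^2}\mathbf 1_{\{\rho<s\}}\,ds\Bigr).
\]
By \eqref{RSup} and Lemma \ref{Mass},
\[
d_T(X_1,X_2)\le C\Bigl(\frac\epsilon R+\int_\epsilon^R\frac\epsilon{s^2}\Bigl(\frac sR\Bigr)^\beta ds\Bigr)\le C_\beta\,\Omega_\beta(\epsilon/R).
\]
Now let $\epsilon$ decrease to $d_E(q_1,q_2)$. $\Box$

\subsection{The Upper Bounds}

Proof of the inequality in Theorem \ref{Main}: If $n=0$, every standard ball has $k\le4g-4$. So $(\ell/2,\,2/(2g-1))$ is admissible.

If $n>0$, a standard ball about a marked point has $k\le4g-4+(n-1)$, so its exponent is at least $2/(4g-3+n)$. One about an unmarked point has $k\le4g-4+n$, so its exponent is at least $4/(4g-2+n)\ge2/(4g-3+n)$. Thus $(\ell/2,\,2/(4g-3+n))$ is admissible. Proposition \ref{Key} now covers all cases except $(g,n)=(1,2)$ and $(1,1)$.

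For $(1,2)$ we show that $(c\ell,1)$ is admissible when $c$ is small. Balls about unmarked points have $k\le2$, as required. Write $X=\cc/\Lambda$ and $P=\{p_1,p_2\}$, with $p_1=0$. The elliptic function $q/dz^2$ has divisor $z_1+z_2-p_1-p_2$, where cancellation is allowed. By Abel's theorem, $z_1+z_2=p_2$ in $\cc/\Lambda$. We must rule out that both $z_i$ lie in $B(p_1,c\ell)$.

Lift the disk $D=B(p_1,\ell/2)$ to $\cc$. For small $c$, inequality \eqref{modulus} and the theorems of Gr\"otzsch and Koebe place $B(p_1,c\ell)$ inside $\{|z|<\frac12\operatorname{dist}(0,\partial D)\}$, with distance measured in $\cc$. If both $z_i$ were there, then $p_2=z_1+z_2$ would lie in $D$. But $D$ contains no second marked point.

For $(1,1)$, every $q$ is a flat torus. A shortest lattice vector is a Delaunay edge, so $\ell$ is $1$-Lipschitz along paths. The Delaunay cells can be cut into non-obtuse triangles, whose altitudes are at least $\ell/\sqrt2$. Affine maps then give $\|D\Pi(v)\|\le C|v|_q/\ell$, and we integrate this along a path. $\Box$

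Proof of the upper bound in Theorem \ref{Local}: Fix $R$ smaller than $\ell(q_0)/4$ and than half the least distance between two singularities of $q_0$. For $q$ near $q_0$, each singularity of $q_0$, say of order $m$, is replaced by a small group of singularities of total order $m$. A ball of radius at most $R$ about a singularity of $q$ contains no singularity of another group.

A standard ball centered in the group therefore has $k\le m$, with one exception. If the group contains a marked point and the center is unmarked, we only have $k\le m+1$. Since $4/(m+3)\ge2/(m+2)$, the pair $(R,\beta(q_0))$ is admissible in all cases. Apply Proposition \ref{Key}. Pairs with $d_E>cR$ are handled by enlarging $C$. $\Box$

\section{Sharpness}\label{SecSharp}

Suppose $3g-3+n\ge2$. The line bundle whose sections form $Q(X)$ has degree $4g-4+n\ge2g$, so it has no base points. Thus a generic $\phi\in Q(X)$ has a pole at each marked point and is nonzero at any given unmarked point.

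\subsection{Breaking Up a Singularity}

\begin{proposition}\label{Break}
Suppose that $q=\zeta^md\zeta^2$ on a coordinate disk $|\zeta|<2r_0$ containing no singularity other than its center $p$. Let $\phi\in Q(X)$ have norm $1$, let $a>0$, and assume one of the following:
\begin{enumerate}
\item $p\in P$, $m\ge1$, $|\Res_0\phi(\zeta)|\ge a$, and $\beta=2/(m+2)$;
\item $p\notin P$, $m\ge3$, $|\phi(0)|\ge a$, and $\beta=4/(m+2)$.
\end{enumerate}
Then there is $c=c(m,r_0,a)>0$ such that for every $\epsilon\in(0,c]$, some $(X',q')$ with the same area and vertical foliation as $q$ has $d_E(q,q')\le\epsilon$ and $d_T(X,X')\ge c\epsilon^\beta$.
\end{proposition}

Proof: In this proof constants depend on $m$, $r_0$ and $a$. Let $\chi(\zeta)$ be a smooth function equal to $0$ for $|\zeta|\le r_0/4$ and to $1$ for $|\zeta|\ge r_0/2$. We define $(X_\delta,q_\delta)$ for small $\delta\in\cc$.

CASE 1: Keep the flat surface, and move the marked point to $\zeta=\delta$. The map $\zeta\mapsto\zeta+\delta(1-\chi)$ has Beltrami coefficient $\mu=-\delta\chi_{\bar\zeta}+O(\delta^2)$. By Stokes' theorem, $\int\mu\phi=-\pi\delta\Res_0\phi+O(\delta^2)$. So \eqref{RSlow} gives $d_T(X,X_\delta)\ge c|\delta|$.

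CASE 2: Where $|z|$ is large compared with $|\delta|$, the substitution
\[
\zeta=z\Bigl(1-\frac{m+2}m\,\frac\delta z\Bigr)^{2/(m+2)}
\]
turns $\zeta^md\zeta^2$ into $z^{m-2}(z-\delta)^2dz^2$. Use it to replace the disk $|\zeta|<r_0$ by a domain in the $z$-plane carrying the latter differential. For $|\zeta|\ge r_0/4$, the inverse substitution is
\[
z(\zeta)=\zeta+\frac{2\delta}m+\frac{\delta^2}{m\zeta}+O(\delta^3).
\]
Map $X$ to $X_\delta$ by the identity outside the disk, and by $\zeta\mapsto(1-\chi)(\zeta+2\delta/m)+\chi z(\zeta)$ inside it. The Beltrami coefficient is $\mu=\delta^2\chi_{\bar\zeta}/(m\zeta)+O(\delta^3)$. Hence $\int\mu\phi=\pi\delta^2\phi(0)/m+O(\delta^3)$, and \eqref{RSlow} gives $d_T(X,X_\delta)\ge c|\delta|^2$.

In both cases $\sqrt{q_\delta}$ has an odd primitive $w$ over the disk, whose boundary values do not depend on $\delta$. It is $\frac2{m+2}\zeta^{(m+2)/2}$ in the first case and $\frac2{m+2}z^{(m+2)/2}-\frac{2\delta}mz^{m/2}$ in the second. At the two singularities in the disk, $w$ takes the values $0$ and $\pm b\,\delta^{(m+2)/2}$, where $b\ne0$ is a real constant.

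Let $\delta$ move along a ray from $0$. The absolute periods are constant, so the area is constant. The period of any saddle connection changes only through these values of $w$ at its two ends. So the path has length at most $2|b||\delta|^{(m+2)/2}$. If we choose the ray so that $\delta^{(m+2)/2}$ is imaginary, the real parts of all periods are constant, and so is the vertical foliation. Take $2|b||\delta|^{(m+2)/2}=\epsilon$. $\Box$

\subsection{The Logarithmic Case}

\begin{proposition}\label{Log}
Let $3g-3+n\ge2$ and $\beta(q_0)=1$. For some sequence $\epsilon\to0$ there are pairs $q,q'\to q_0$, each pair having a common vertical foliation, with $d_E(q,q')\le C\epsilon$ and $d_T(\Pi q,\Pi q')\ge c\,\epsilon\log(1/\epsilon)$. Here $c$ and $C$ depend on $q_0$.
\end{proposition}

Proof: In this proof constants depend on $q_0$ and on the choices made. Call the unmarked double zeros and the marked points of order $0$ \emph{special}. There is at least one special point, and all other singularities are simple zeros or poles. There are at least two singularities, since $(g,n)\ne(1,1)$.

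STEP 1: A nearby principal differential. Choose a generic $\psi\in Q(X_0)$, and put $q_t=q_0+t\psi$ on $X_0$ for small $t>0$. At a double zero, take a coordinate $z$ with $q_0=z^2dz^2$ and substitute $z=\sqrt t\,u$. Then $t^{-2}q_t\to(u^2+a)du^2$, with $a\ne0$. At a special marked point, take $q_0=dz^2$ and $z=tu$. Then $t^{-2}q_t\to(1+a/u)du^2$, with $a\neq0$.

So $q_t\in\PP$, and each special point becomes a pair of singularities at distance comparable to $t$. The pair $(ct,4/3)$ is admissible for $q_t$, and so is $(R,1)$ for a fixed $R$. Apply Lemma \ref{Mass} with these pairs, together with the mean value inequality on $B(x,\sigma_t(x)/2)$. For any fixed $\phi\in Q(X_0)$ we obtain
\begin{equation}\label{pointwise}
|\phi/q_t|\le C\min\bigl(\rho_t^{-1},\ t^{-1/3}\rho_t^{-2/3}\bigr).
\end{equation}

STEP 2: A large period. Fix a special point $p$. Let $e_t$ be a $q_t$-shortest path from the pair of singularities near $p$ to the set of all other singularities. By minimality it is a saddle connection, and the closed disk with diameter $e_t$ meets no further singularity. So $e_t$ is a Delaunay edge, and along it $\rho_t$ is the arclength to the nearer end. Pass to a sequence $t\to0$ for which $e_t$ converges to a saddle connection of $q_0$, joining $p$ to some $p'\ne p$. Lift the limit to an arc from $\tilde p$ to $\tilde p'$ in the double cover $\tilde X_0$.

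On the component of $\tilde X_0$ containing this arc, let $G_0$ be a real harmonic function with singularities $\log|z|$ at $\tilde p$ and $-\log|z|$ at $\tilde p'$. Extend it by zero if there is another component, and put $G=G_0-G_0\circ\iota$. If $p'$ is not special, then $\iota\tilde p'=\tilde p'$ and the singularity there cancels. So $2\partial G$ is an odd meromorphic form with only simple poles, all lying over special points. It therefore equals $\phi/\omega_0$ for some $\phi\in Q(X_0)$.

Fix a large $M$. By \eqref{pointwise}, the two end pieces of $e_t$ of length $Mt$ contribute $O(1)$ to $\int_{e_t}\phi/\omega_t$. On the middle piece, \eqref{pointwise} applied to $\psi$ gives $|q_0/q_t-1|\le Ct/\rho_t\le1/2$. Replacing $\phi/\omega_t$ by $\phi/\omega_0$ on that piece thus changes the integral by at most $C\int_{Mt}^\infty t\,s^{-2}ds=O(1)$.

The real part of the new integral is the increment of $G$. The middle piece starts at a point with $|z|\le C\sqrt t$ near $\tilde p$. It ends near $\tilde p'$, where $G$ is bounded below. Hence
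\[
\Bigl|\int_{e_t}\phi/\omega_t\Bigr|\ge c\log(1/t).
\]

STEP 3: The deformation. Let $v=ia_{e_t}$. By \eqref{deriv} and \eqref{dual}, we have $|v|_{q_t}\le C$ and $|\langle D\Pi(v),\phi\rangle|\ge c\log(1/t)$. Cut the Delaunay cells of $q_t$ into triangles. Their sides are at least $ct$ and their circumradii are bounded, so their altitudes are at least $ct^2$. The representative $\eta$ of $v$ that is constant on each triangle therefore has $|\eta|\le Ct^{-2}$.

Put $\epsilon=t^4$, $q=q_t$ and $q'=q_t+\epsilon v$. The triangulation persists along the segment from $q$ to $q'$. So $d_E(q,q')\le C\epsilon$, by Lemma \ref{Compare}. The piecewise affine map from $q$ to $q'$ has $\|\mu\|_\infty\le Ct^2$ and $\mu=\epsilon\,\eta^{0,1}/\omega_t+O(t^4)$. Now \eqref{deriv} and \eqref{RSlow} give
\[
d_T(\Pi q,\Pi q')\ge c\,t^4\log(1/t)-Ct^4.
\]
Since $v$ is imaginary, the vertical foliation is unchanged. $\Box$

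\subsection{Optimality of the Main Theorem}

Proof of the lower bound in Theorem \ref{Local}: Use Proposition \ref{Break} if $\beta<1$, and Proposition \ref{Log} if $\beta=1$. If $\beta>1$, multiply the imaginary parts of all periods by $e^t$. This moves the surface by $t/2$ in the Teichm\"uller metric, and by $O(t)$ in $d_E$. $\Box$

Proof of optimality in Theorem \ref{Main}: In dimension one, use the deformation just described. Otherwise we need $q_0$ for which $\beta(q_0)$ is the stated exponent, or is $1$ in dimension two.

For $(g,n)=(1,2)$, take a flat torus. For $n\le1$, take the square of an Abelian differential with a single zero, and mark that zero if $n=1$. In the remaining cases take a differential with order $4g-5+n$ at one marked point and simple poles at the others. It exists by \cite{MS93}, where it is shown that the only empty stratum with a pole is $Q(1,-1)$.

In each of our examples with $d_E=O(\epsilon)$, the two areas differ by $O(\epsilon)$. So the estimates survive rescaling to unit area. $\Box$

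\begin{proposition}\label{Joint}
Let $3g-3+n\ge3$, and let $\beta$ be the exponent in Theorem \ref{Main}. For all $\lambda,\epsilon\in(0,c]$ there are unit area differentials $q_1,q_2$ with
\[
c\lambda\le\ell(q_1)\le C\lambda,\qquad d_E(q_1,q_2)\le\epsilon\,\ell(q_1),\qquad d_T(X_1,X_2)\ge c\epsilon^\beta.
\]
\end{proposition}

Proof: Take $q_0$ as above, with its unique zero $p$. It contains a flat cylinder \cite{M86}. Insert a cylinder of height $h$ along a core curve, to obtain $(X_h,q_h)$. A fixed disk about $p$ is unaffected. The systole of $q_h$ lies between $\ell(q_0)$ and the circumference, while the area grows linearly in $h$.

As $h\to\infty$, the surfaces $X_h$ form a plumbing family converging to a surface with one node. If the core curve separates, the side without $p$ is a disk with two poles, by Gauss--Bonnet. So whether or not it separates, the component containing $p$ has a Teichm\"uller space of dimension $3g-4+n\ge2$. That component carries an integrable differential $\phi$ with a pole at $p$ if $p\in P$, and with $\phi(p)\ne0$ otherwise.

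Extend $\phi$ by zero to any other component. It then extends to a holomorphic family $\phi_h$ of regular quadratic differentials \cite{M76}. In plumbing coordinates $z,z'$, we have $\phi_h=F(z,z')\,dz^2/z^2$, with $F$ holomorphic and $F(0,0)=0$. So $\|\phi_h\|$ is bounded. Proposition \ref{Break} thus applies to $q_h$ with constants independent of $h$, for large $h$. Take $h=\lambda^{-2}$ and rescale to unit area. $\Box$

\section{The Converse Inequality on Stable Leaves}\label{SecConv}

\begin{proposition}\label{Harm}
Let $q\in\PP$ and $\phi\in Q(X)$, and let $a$ be the cohomology class of $\alpha=\re(\phi/\omega)$. Then
\[
\|\phi\|\le C\,\frac{\|q\|}{\ell(q)}\,|a|_q.
\]
\end{proposition}

Proof: Assume $|a|_q=1$, and let $\eta$ be the real form given by Proposition \ref{Form}. We will modify $\eta$ on the long annuli surrounding clusters of singularities.

STEP 1: The annuli. List the distances less than $\ell/2$ between distinct singularities, followed by $\ell/2$ itself, as $s_1<\dots<s_N=\ell/2$. Every saddle connection has length at least $s_1$, so $\eta=0$ on $\{\rho<s_1/4\}$.

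Suppose that $s_{i+1}>100s_i$. Then $\Sigma$ splits into classes of diameter at most $s_i$, at mutual distance at least $s_{i+1}$. Choose a center $p$ in each class, taking the marked point if there is one. The ball $B(p,s_{i+1}/2)$ is standard. Put $r=d(p,\cdot)$ and
\[
A=\{4s_i<r<s_{i+1}/4\}.
\]
On $A$ we have $r-s_i\le\sigma=\rho\le r$. These annuli, for all such $i$ and $p$, are disjoint, and there are at most $C$ of them.

The annulus $A$ is a union of annular sectors. Each is centered at a singularity at some distance $d\le s_i$ from $p$. Let $\vartheta$ be the argument of $\nabla r$ in flat charts. Then $d\vartheta$ is a closed form on $A$ whose period is at least $\pi$, and it equals $*dr/(r-d)$ on each sector. Hence
\begin{equation}\label{angular}
\Bigl|d\vartheta-\frac{*dr}r\Bigr|\le\frac{2s_i}{r^2}.
\end{equation}

STEP 2: The form on an annulus. Let $\tilde A$ be a component of the preimage of $A$ in $\tilde X$. Its circles $\{r=\text{const}\}$ have length at most $Cr$, and $|\eta|\le C/r$. So on $\tilde A$ we can write
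\[
\eta=b\,d\vartheta+du,
\]
where $b$ is a constant with $|b|\le C$, and $u$ is single-valued with bounded oscillation on each circle.

Take a shortest segment from $\Sigma$ to a point of the outer boundary of $A$. It starts in the class of $p$, and so meets every circle of $A$. By Proposition \ref{Form}(3), a primitive of $\eta$ has bounded oscillation along it. The function $r$ is convex along it, since $Y$ is CAT(0), and hence is strictly increasing within $A$. So $\nabla r$ makes an acute angle with the fixed direction of the segment, and $\vartheta$ varies along it by less than $\pi$. It follows that $u$ has bounded oscillation on all of $\tilde A$. Normalize it so that $|u|\le C$.

STEP 3: The decomposition. Choose a cutoff $0\le\chi(r)\le1$ supported in $A$, equal to $1$ for $8s_i\le r\le s_{i+1}/8$, with $|\chi'|\le C/r$. Summing over all the annuli $\tilde A$, put
\[
\eta'=\eta-\sum d(\chi u),\qquad\eta_1=\sum\chi b\,\frac{*dr}r,\qquad\eta_2=\eta'-\eta_1.
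\]
The form $\eta'$ is cohomologous to $\alpha$. The form $*\eta_1=-\sum\chi b\,dr/r$ is closed, so $\eta_1$ is orthogonal to all exact forms. Also $\|\eta_1\|_{L^1}\le C\ell$.

On $\tilde A$ we have $\eta'=(1-\chi)\eta-u\,d\chi+\chi b\,d\vartheta$. By \eqref{angular}, the regions where $\chi=1$ contribute at most $C$ to $\|\eta_2\|_{L^2}^2$. Elsewhere $|\eta_2|\le C/\sigma$. The rest of the support of $\eta_2$ lies over
\[
\{\rho\ge c\ell\}\cup\bigcup_{i<N}\{cs_i\le\rho\le Cs_i\}.
\]
The area of $\{\rho\le s\}$ is at most $Cs^2$, and $\sigma\ge\min(\rho,\ell)$. Therefore
\[
\|\eta_2\|_{L^2}^2\le C+C\|q\|/\ell^2\le C\|q\|/\ell^2.
\]

STEP 4: Projection. The harmonic form $\alpha$ is obtained from $\eta'$ by subtracting its orthogonal projection onto the exact forms. This projection equals that of $\eta_2$. Hence $\|\alpha-\eta_1\|_{L^2}\le\|\eta_2\|_{L^2}$. Since $|\alpha|=|\phi/q|$ pointwise,
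\[
2\|\phi\|=\|\alpha\|_{L^1}\le\|\eta_1\|_{L^1}+\sqrt{2\|q\|}\,\|\eta_2\|_{L^2}\le C\ell+C\|q\|/\ell\le C\|q\|/\ell.\quad\Box
\]

Proof of Theorem \ref{Converse}: Let $q\in\PP$, and let $v=iy$ be a purely imaginary tangent vector. For a Delaunay edge $e$, choose $\phi_e\in Q(X)$ so that $\re(\phi_e/\omega)$ represents $a_e$. By \eqref{deriv} and \eqref{dual}, $\re\langle D\Pi(v),\phi_e\rangle=-y(e)/2$. By \eqref{dual} and Proposition \ref{Harm}, $\|\phi_e\|\le C\|q\|/\ell(q)$. So, in terms of the Teichm\"uller norm,
\begin{equation}\label{infconv}
|v|_q\le C\,\frac{\|q\|}{\ell(q)}\,\|D\Pi(v)\|.
\end{equation}

Suppose first that $q_1$ lies in $\PP$ and has no vertical saddle connection. Its vertical foliation $F$ admits no Whitehead move, so every differential with vertical foliation $F$ lies in $\PP$. Near such a differential, consider the real affine subspace on which the real parts of the periods are fixed. The vertical foliation equals $F$ on this subspace, and by \eqref{infconv} the restriction of $\Pi$ to it is a local diffeomorphism. By the uniqueness in the Hubbard--Masur theorem, $(q_t)$ is therefore a smooth path in $\PP$ with imaginary velocity. Integrating \eqref{infconv} proves the inequality.

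In general, approximate $q_1$ by differentials of this kind, and let $F_j\to F$ be their vertical foliations. The lifts of our geodesic with foliation $F_j$ converge uniformly to $(q_t)$. Area and systole are continuous, and so is $d_E$, by Proposition \ref{Equiv}. The inequality passes to the limit.

Finally, geodesics with endpoints in $K$ stay in a compact set. The vertical foliations of unit area differentials over $K$ also form a compact set. So the relevant lifts stay in a compact subset of $\Q$, where $\|q\|/\ell(q)$ is bounded. $\Box$

\appendix

\section{Comparison of Systems of Period Coordinates}\label{App}

\begin{lemma}\label{Compare}
Let $T$ be a triangulation of $(X,q)$ with vertex set $\Sigma$, whose edges are saddle connections of length at most $L$. Let $\gamma$ be a saddle connection of length at most $L$. Then $|v(\gamma)|\le C'\max_{e\in T}|v(e)|$, where $C'$ depends only on $g$, $n$ and $L/\ell(q)$. Consequently $\max_{e\in T}|v(e)|$ is comparable to $|v|_q$, with constants that are uniform for bounded $L$ and for $q$ in a compact subset of $\Q$.
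\end{lemma}

Proof: Cut $\gamma$ and the edges of $T$ into pieces of length at most $\ell/10$, and let $I,J\subset Y$ be lifts of two pieces. If two deck transformations both carry $J$ to an arc meeting $I$, they differ by an element that moves a point of $I$ by at most $\ell/5$. By the remarks in Section \ref{SecMass}, there are at most two such transformations. Two nonsingular geodesic segments in $Y$ cross at most once.

So $\gamma$ crosses the edges of $T$ a number of times that is bounded in terms of $L/\ell$. Following the chain of triangles it meets, we see that a lift of $\gamma$ to $\tilde X$ is homologous to a sum of boundedly many lifted edges. For the last assertion, apply this in both directions to $T$ and a triangulation of the Delaunay cells. $\Box$

Let $d_{\mathrm{Euclidean}}$ be the metric of \cite[Definition 3.2]{Fr}. By \cite[Corollary A.5]{Fr}, $\Q$ has a locally finite cover by compact patches that are convex in period coordinates. In the interior of a patch, the coordinates are periods of edges of a triangulation. On the boundary, edges may degenerate to points or to chains of saddle connections. Up to a locally bounded factor, $d_{\mathrm{Euclidean}}$ is the infimal length of a chain of straight segments in these patches. It induces the usual topology.

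\begin{proposition}\label{Equiv}
The metrics $d_E$ and $d_{\mathrm{Euclidean}}$ are locally bi-Lipschitz equivalent. In particular, $d_E$ induces the usual topology on $\Q$.
\end{proposition}

Proof: We work in a compact set, and let constants depend on it. A segment in a patch can be replaced by three segments of nearly the same total length, which lie in the interior of the patch except at the original endpoints. By Lemma \ref{Compare}, the norm of the patch is comparable to $|\cdot|_q$ along them. So $d_E\le C\,d_{\mathrm{Euclidean}}$ locally.

Conversely, let $(q_t)$ be a $C^1$ path in a stratum. For $t$ near $t_0$, local finiteness puts $q_t$ and $q_{t_0}$ in a common patch. On $q_{t_0}$, each edge of its triangulation is a possibly empty chain of saddle connections of bounded total length. The chain lifts to a geodesic in $Y$, so it has boundedly many links. The corresponding coordinate of $q_t$ is the sum of the continued periods of these links. By Lemma \ref{Compare}, the coordinates of $q_t$ and $q_{t_0}$ differ by at most $C|q_t-q_{t_0}|_{q_{t_0}}$.

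Sum this over a fine partition, as in the proof of Proposition \ref{Outer}, and use the continuity of $d_{\mathrm{Euclidean}}$ at the exceptional times. This gives $d_{\mathrm{Euclidean}}\le C\,d_E$ locally. $\Box$

\end{document}
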